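\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Scaling limits of the Moran model\\ with arbitrary resampling rates}
\author{Claude}
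\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Moran model with $N$ individuals, each of which has its own resampling rate. For i.i.d.\ rates with law $\P$, we show that a Fisher-Wright scaling limit exists almost surely if and only if $\int r^{-1}\,\P(\d r)<\infty$. No other condition on $\P$ is needed, and the convergence holds in the Skorohod topology away from time zero. This proves a conjecture of Athreya, den Hollander and R\"ollin in a sharp form. The result is part of a classification of the scaling limits for arbitrary deterministic rates, arbitrary time scales and any compact type space. The limits are dual to coalescing K-processes, and are of Fisher-Wright type exactly when the slowest individual carries a vanishing share of the total mean waiting time. We also show that, for all rates $r_1,\dots,r_N$, the expected number of families alive at time $t$ is within universal constant factors of $1+\sum_i(1+r_it)^{-1}$.
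\end{abstract}

\section{Introduction}

In the classical Moran model all individuals resample at the same rate, and the frequency of a type converges to the Fisher-Wright diffusion. When the rates vary over the population, this frequency is neither a Markov process nor a martingale, because slow individuals store information about the past. We determine when the Fisher-Wright limit survives, and what replaces it when it does not.

\subsection{The Moran model with random resampling rates}

Let $\P$ be a probability distribution on $\R_+=(0,\infty)$, and let $R=(R_i)_{i\in\N}$ have law $\P^{\otimes\N}$. Individual $i\in[N]=\{1,\dots,N\}$ has a type $\tau_i(t)\in\{0,1\}$. At rate $R_i$ it replaces this type by that of a uniformly chosen member of $[N]$, which may be $i$ itself. The rates are quenched, and we write $\bP,\bE$ for probability and expectation given the rates and the initial types. Put
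\[
\cE^N=\frac1N\sum_{i\in[N]}\delta_{R_i},\qquad
Y^N(t)=\frac1N\sum_{i\in[N]}\tau_i(Nt)\,\delta_{R_i},\qquad
\frac1D=\int_{\R_+}\frac{\P(\d r)}{r}.
\]
Spaces of measures carry the weak topology. By the \emph{Fisher-Wright diffusion with diffusion constant $D$} we mean the diffusion with generator $Dx(1-x)\,\d^2/\d x^2$, that is,
\begin{equation}\label{FW}
\d S(t)=\sqrt{2D\,S(t)(1-S(t))}\,\d W(t).
\end{equation}

Athreya, den Hollander and R\"ollin \cite{AHR24} proved that $Y^N$ converges to $S\,\P$ in the Meyer-Zheng topology. They assumed that $\P$ has countable support, that $1/D<\infty$, and that the set of distinct rates among $R_1,\dots,R_N$ satisfies a growth condition, which they verified under tail and moment conditions at both $0$ and $\infty$. They conjectured that the result extends to uncountable support under suitable conditions of this kind. They also asked what happens with infinitely many types when $1/D=\infty$, and in particular whether the model still comes down from infinity.

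\subsection{The Moran model with arbitrary resampling rates}

To answer these questions we allow the rates to be arbitrary. For each $N$, fix rates $0<r^N_1\le\dots\le r^N_N$, a time scale $\theta_N>0$, and deterministic initial types in a compact metric space $\T$. Write $\eta^N_i(t)=\tau_i(\theta_Nt)$ and
\[
Z^N(t)=\frac1N\sum_{i\in[N]}\delta_{\eta^N_i(t)} .
\]
When $\T=\{0,1\}$ we put $p^N(t)=Z^N(t)(\{1\})$. The relevant parameters are the rescaled mean waiting times and two of their sums,
\begin{equation}\label{wdef}
w^N_i=\frac1{\theta_Nr^N_i},\qquad H_N=\sum_{i\in[N]}w^N_i,\qquad
\kappa_N(t)=\sum_{i\in[N]}\frac{w^N_i}{t+w^N_i}.
\end{equation}
Thus $w^N_1\ge w^N_2\ge\dots$, and we set $w^N_i=0$ for $i>N$. Random rates fit into this setting after relabelling.

In the physics literature this is the heterogeneous voter model \cite{MGR10}. Two lines of rigorous work are close to ours. For general finite voter models, Chen, Choi and Cox \cite{CCC16} proved a Fisher-Wright limit under mixing conditions; see Oliveira \cite{O13} for the dual statement. Their result concerns the density weighted by the stationary law of the dual walk, here $H_N^{-1}\sum_iw^N_i\eta^N_i$, which is a martingale. For that martingale they also showed that the largest weight has to vanish. Hartung and M\"onch \cite{HM24} treated i.i.d.\ rates for which $1/R_1$ has a regularly varying tail of index $-\alpha$ with $\alpha\in(0,1)$. They proved that the types of the slowest individuals converge to an infinite voter model, whose dual comes down from infinity. In that regime a single ancestral lineage is a trap model, and its limit is the K-process of Fontes and Mathieu \cite{FM08}, whose construction we borrow. Our results concern the type distribution of the whole population, and cover these two regimes as well as all others.

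\subsection{Main theorems}

The first theorem settles the conjecture.

\begin{theorem}\label{thm:iid}
Let $\P$ be any probability distribution on $\R_+$. The following holds for $\P^{\otimes\N}$-almost every $R$.
\begin{itemize}
\item[\rm(a)] Suppose that $1/D<\infty$ and $Y^N(0)\to\nu$. Then, for every $\eps>0$, $Y^N$ converges in law to $S\,\P$ in the Skorohod topology on $[\eps,\infty)$, where $S$ solves \eqref{FW} with
\begin{equation}\label{S0}
S(0)=D\int_{\R_+}r^{-1}\,\nu(\d r).
\end{equation}
The same is true for $\eps=0$ if and only if $\nu$ is a multiple of $\P$.
\item[\rm(b)] Suppose that $1/D=\infty$. Then there is no choice of time scales and initial types for which the finite-dimensional distributions of $(p^N(t))_{t>0}$ converge to those of a Fisher-Wright diffusion with a positive diffusion constant and a starting point in $(0,1)$.
\end{itemize}
\end{theorem}

For the general classification we use two assumptions. The first only names the limiting parameters. The second is needed for tightness alone.

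\begin{assumption}\label{assA}
\mbox{}
\begin{itemize}
\item[(1)] $w^N_k\to w_k\in[0,\infty]$ for all $k\in\N$, and $\eta^N_k(0)\to x_k$ for all $k\in I=\{k\colon w_k>0\}$.
\item[(2)] There are $c\in[0,\infty)$ with $c+w_1>0$, and a probability measure $\sigma$ on $\T$, such that
\[
\lim_{K\to\infty}\limsup_{N\to\infty}\Big|\sum_{i>K}w^N_if(\eta^N_i(0))-c\,\sigma(f)\Big|=0\qquad\forall\,f\in C(\T).
\]
\end{itemize}
\end{assumption}

\begin{assumption}\label{assB}
There are $\gamma\in(0,1]$ and $\beta\in\N$ such that
\[
\liminf_{N\to\infty}\ \inf_{1/N\le h\le1}h^\gamma\kappa_N(h)>0,\qquad
\lim_{N\to\infty}\frac1N\#\{i\in[N]\colon w^N_i<N^{-\beta}\}=0 .
\]
\end{assumption}

\begin{theorem}\label{thm:class}
\mbox{}
\begin{itemize}
\item[\rm(a)] Let $t>0$. If $\kappa_N(1)\to0$, then with probability tending to $1$ all individuals have the same type at time $t$. If $\kappa_N(1)\to\infty$, then the variance of $Z^N(t)(f)$ tends to $0$ for all $f\in C(\T)$. If $\kappa_N(1)$ is bounded away from $0$ and $\infty$, then Assumption~\ref{assA} holds along a subsequence.
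\item[\rm(b)] Under Assumption~\ref{assA}, the finite-dimensional distributions of $(Z^N(t),(\eta^N_k(t))_{k\in I})_{t>0}$ converge to those of the process $(Z(t),(\eta_k(t))_{k\in I})_{t>0}$ with parameters $(w,c,x,\sigma)$ defined in Section~\ref{sec:limit}. If $w_1=0$, then $Z$ is the Fleming-Viot process started from $\sigma$ in which pairs of lineages merge at rate $2/c$.
\item[\rm(c)] If Assumption~\ref{assB} holds as well, then $Z$ has a version that is continuous on $(0,\infty)$, and $Z^N$ converges in law to $Z$ in the Skorohod topology on $[\eps,\infty)$ for every $\eps>0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:iff}
Let $\T=\{0,1\}$, $D\in(0,\infty)$ and $s\in(0,1)$. The finite-dimensional distributions of $(p^N(t))_{t>0}$ converge to those of the solution of \eqref{FW} with $S(0)=s$ if and only if
\[
w^N_1\to0,\qquad H_N\to1/D,\qquad H_N^{-1}\sum_{i\in[N]}w^N_i\eta^N_i(0)\to s .
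\]
\end{theorem}

Let $A^N(t)$ be the set of individuals at time $0$ that have descendants at the rescaled time $t$.

\begin{theorem}\label{thm:cdi}
For all $N$, all rates and all $t>0$,
\[
\frac{\kappa_N(t)}{2\e}\le\bE|A^N(t)|\le1+32\,\kappa_N(t).
\]
In particular, under Assumption~\ref{assA}, $Z(t)$ has finite support a.s.\ for every $t>0$.
\end{theorem}

The last result describes what happens for i.i.d.\ rates beyond Theorem~\ref{thm:iid}(a).

\begin{corollary}\label{cor:heavy}
Let the rates be i.i.d., put $V=1/R_1$ and $\theta_N=\sum_{i\in[N]}1/R_i$, and let the initial types be i.i.d.\ with law $\sigma$, independent of the rates. Consider the law under $\bP$ of $Z^N$ on the Skorohod space over $[\eps,\infty)$, where $\eps>0$.
\begin{itemize}
\item[\rm(a)] If $y\mapsto\E[V1_{\{V\le y\}}]$ is slowly varying, then this law converges in probability to that of the Fleming-Viot process with $c=1$ started from $\sigma$.
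\item[\rm(b)] If $y\mapsto\P(V>y)$ is regularly varying of index $-\alpha$ with $\alpha\in(0,1)$, then this law converges in distribution to that of $Z$. Here $c=0$, $w$ has the Poisson-Dirichlet law $\mathrm{PD}(\alpha,0)$, and the $x_k$ are i.i.d.\ with law $\sigma$, independent of $w$. For two types, the continuous process $p=Z(\{1\})$ satisfies, for almost all $(w,x)$,
\[
\bE\big[(p(t+h)-p(t))^2\big]\asymp h^\alpha,\qquad h\downarrow0,
\]
at every $t>0$ with $\bE[p(t)(1-p(t))]>0$.
\end{itemize}
\end{corollary}

\begin{remark}
Theorem~\ref{thm:iid}(a) differs from the statement in the arXiv version of \cite{AHR24} in two details. The starting point is given there as $\nu(\R_+)$, whereas the martingale property of the weighted density forces \eqref{S0}. For $\P=\frac12(\delta_1+\delta_2)$ and $\nu=\frac12\delta_1$, for instance, $S(0)=\frac23$. Also, the factor $2$ in \eqref{FW} is absent there, although the generator used there is the same as ours. For purely atomic $\P$ and $\eps>0$, our proof also gives convergence when the measures carry the total variation distance, and hence the $\ell_2$-distance used in \cite{AHR24}.
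\end{remark}

\begin{remark}
For i.i.d.\ rates and $\theta_N=N$, truncation and the strong law give $\kappa_N(t)\to1/(Dt)\in(0,\infty]$ a.s. By Theorem~\ref{thm:cdi}, the expected number of families at time $Nt$ therefore stays bounded if and only if $1/D<\infty$. On the time scale $\theta_N=\sum_i1/R_i$ we have $\kappa_N(t)\le1/t$, so on that scale the model comes down from infinity for every $\P$. This answers the question in \cite{AHR24}.
\end{remark}

\begin{remark}
We do not claim that Assumption~\ref{assB} is necessary for Theorem~\ref{thm:class}(c), but it cannot simply be dropped. Take $K=2\lfloor\sqrt N\rfloor$ individuals with $w^N_i=1/K$, half of them of each type, and make the others extremely fast. Theorem~\ref{thm:iff} applies. However, as long as both types are present among the slow individuals, the fast ones visit both of their monomorphic states between two slow resamplings with high probability. So $p^N$ is not tight in the Skorohod topology.
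\end{remark}

\section{Definitions and notation}

Section~\ref{sec:proc} introduces the ancestral lineages, and Section~\ref{sec:limit} defines the limit process. In Section~\ref{sec:ex} we verify the two assumptions for i.i.d.\ rates.

\subsection{The random process}\label{sec:proc}

We work in rescaled time, and $(\cF_t)$ is the filtration of the model. Tracing the resampling events backwards gives a system of coalescing lineages. A single lineage stays at site $i$ for an exponential time with mean $w^N_i$, and then jumps to a uniform site. Its semigroup $P_t$ is reversible with respect to $w^N$. If $\xi_i(t)=f(\eta^N_i(t))$, then
\begin{equation}\label{mean}
\bE[\xi(t+u)\mid\cF_t]=P_u\xi(t).
\end{equation}
Let $q_0$ be the uniform distribution on $[N]$, put $q_t=q_0P_t$, and define
\[
g(t)=\frac1N\sum_{i\in[N]}\frac{q_t(i)}{w^N_i},\qquad U(\d t)=\frac1N\delta_0(\d t)+g(t)\,\d t,\qquad U(t)=U([0,t]).
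\]
For a lineage started from $q_0$, $NU(t)$ is the expected number of arrivals at a site during $[0,t]$, including the one at time $0$. Splitting at the last arrival gives
\begin{equation}\label{last}
q_t(i)=\int_{[0,t]}\e^{-(t-u)/w^N_i}\,U(\d u)\le U(t).
\end{equation}

Write $Z^N_\infty=Z^N$ and $Z^N_k=\delta_{\eta^N_k}$, and similarly for the limit. A \emph{sample} is a family $(t_a,y_a,f_a)_{a\in[n]}$ with $t_a>0$, $y_a\in I\cup\{\infty\}$ and $f_a\in C(\T,[0,1])$. We may assume that the pairs $(t_a,y_a)$ with $y_a\in I$ are distinct and have the lowest labels. Put $T=\max_at_a$. In backward time, let lineage $a$ be born at time $s_a=T-t_a$, at site $y_a$ if $y_a\in I$ and at an independent uniform site otherwise. Then
\begin{equation}\label{dualN}
\bE\prod_{a\in[n]}Z^N_{y_a}(t_a)(f_a)=\bE\prod_BF_B\big(\eta^N_{X^B_N}(0)\big),\qquad F_B=\prod_{a\in B}f_a .
\end{equation}
Here $B$ runs over the blocks of lineages that have merged by time $T$, and $X^B_N$ is the position of block $B$ at time $T$. Since $\T$ is compact, the Stone-Weierstrass theorem reduces the convergence in Theorem~\ref{thm:class}(b) to that of the moments \eqref{dualN}.

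\subsection{The limit process}\label{sec:limit}

Assumption~\ref{assA} implies that $\sum_{k>K}w_k<\infty$ for large $K$. There are two cases.

\paragraph{The finite case: $c=0$ and $I=[K]$.}
Let $(\eta_k)_{k\in[K]}$ be the Moran model with $K$ individuals, rates $1/w_k$ and initial types $x_k$. Put $Z(t)=\sum_k\Lambda_k(t)\delta_{\eta_k(t)}$, where the vectors $\Lambda(t)$, $t>0$, are uniform on the simplex, independent of each other and of $\eta$.

\paragraph{The regular case: $c>0$ or $I$ is infinite.}
Fix a sample. For $a\in[n]$ and $k\in\N$, let $\cN^a_k$ be a rate-one Poisson process on $(0,\infty)$ whose points $\ell$ carry standard exponential marks $\zeta_\ell$. If $y_a=k$, add a marked point at $\ell=0$ to $\cN^a_k$. For $b\ne a$, let $\Pi^{ab}$ be a further rate-one Poisson process. All these objects are independent. As in \cite{FM08}, define the clock
\[
\Gamma^a(\ell)=s_a+c\,\ell+\sum_{k\in I}w_k\sum_{\ell'\in\cN^a_k,\ \ell'\le\ell}\zeta_{\ell'},\qquad\Gamma^a(0-)=s_a .
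\]
It is strictly increasing as long as it is finite. Put $X^a(u)=k$ if $u\in[\Gamma^a(\ell-),\Gamma^a(\ell))$ for some $\ell\in\cN^a_k$, and $X^a(u)=\infty$ for all other $u\ge s_a$. This is the K-process.

Call $\ell$ a \emph{hit of $a$ on $b$ at time $u=\Gamma^a(\ell-)$} if $s_b\le u<\infty$ and
\begin{equation}\label{hit}
\text{either }\ X^b(u)=k\in I,\ \ell\in\cN^a_k,\qquad\text{or }\ X^b(u)=\infty,\ \ell\in\Pi^{ab}.
\end{equation}
For $\ell>0$ these hits have intensity $1_{\{s_b\le\Gamma^a(\ell-)<\infty\}}\,\d\ell$, so they are locally finite. Every lineage is \emph{active} at birth. Go through the hits in chronological order. When an active $a$ hits an active $b$, the block of $a$ joins that of $b$, and $a$ becomes inactive.

This rule is unambiguous. By Mecke's formula and strict monotonicity,
\begin{equation}\label{noatom}
\text{the times $\Gamma^a(\ell-)$ and $\Gamma^a(\ell)$ of the Poisson points $\ell>0$ have no atoms in $[0,\infty)$.}
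\end{equation}
Hence hits made by different points occur at different times, except at birth times, where we use the order of the labels. Moreover, a single point hits at most one active lineage, because active lineages never share a site in $I$.

Let $X^B$ be the position at time $T$ of the active member of block $B$. Put $\sigma_k=\delta_{x_k}$ for $k\in I$ and $\sigma_\infty=\sigma$. The limit process is specified by
\begin{equation}\label{dual}
\bE\prod_{a\in[n]}Z_{y_a}(t_a)(f_a)=\bE\prod_B\sigma_{X^B}(F_B).
\end{equation}
Its existence follows from the convergence of \eqref{dualN} to the right-hand side.

If $w_1=0$, then $X^a\equiv\infty$ and $\Gamma^a(\ell)=s_a+c\,\ell$, so each pair merges at rate $2/c$. In that case \eqref{dual} is the classical moment duality between the Fleming-Viot process and Kingman's coalescent. For two types it identifies $Z(\{1\})$ as the solution of \eqref{FW} with $D=1/c$ and $S(0)=\sigma(\{1\})$.

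\subsection{Examples satisfying Assumptions~\ref{assA} and~\ref{assB}}\label{sec:ex}

Put $V_i=1/R_i$. We use two classical facts.
\begin{itemize}
\item[(I)] The ratio $\max_{i\le N}V_i/\sum_{i\le N}V_i$ tends to $0$ a.s.\ if and only if $\E[V]<\infty$. It tends to $0$ in probability if and only if $\E[V1_{\{V\le y\}}]$ is slowly varying (\cite{OB80}; see also \cite[Section~8.2.4]{EKM97}).
\item[(II)] If $\P(V>y)$ is regularly varying of index $-\alpha$ with $\alpha\in(0,1)$, then the ranked values of $V_i/\sum_{j\le N}V_j$ converge in law to $\mathrm{PD}(\alpha,0)$. This is the law of $(\varsigma_k^{-1/\alpha}/\sum_j\varsigma_j^{-1/\alpha})_{k\in\N}$, where $\varsigma_1<\varsigma_2<\dots$ form a rate-one Poisson process (see, e.g., \cite[Section~1]{HM24}).
\end{itemize}

\begin{lemma}\label{lem:ex1}
Let $1/D<\infty$ and $\theta_N=N$. For almost every $R$, whenever $Y^N(0)\to\nu$, both assumptions hold, with $w_1=0$, $c=1/D$ and $\sigma(\{1\})$ given by \eqref{S0}.
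\end{lemma}

\begin{proof}
Almost surely $\cE^N\to\P$ and $\int r^{-1}\,\d\cE^N\to1/D$. Then $r^{-1}$ is uniformly integrable with respect to $\cE^N$, and hence with respect to $Y^N(0)\le\cE^N$. It follows that $w^N_1\to0$ and $\sum_iw^N_i\eta^N_i(0)\to\int r^{-1}\,\d\nu$, which gives Assumption~\ref{assA}. The function $h\kappa_N(h)$ is increasing, and at $h=1/N$ it equals $\int(1+r)^{-1}\,\d\cE^N$, which has a positive limit. Since also $\cE^N((N,\infty))\to0$, Assumption~\ref{assB} holds with $\gamma=1$ and $\beta=2$.
\end{proof}

\begin{lemma}\label{lem:ex2}
In either case of Corollary~\ref{cor:heavy}, every subsequence has a further subsequence along which the ranked rates and initial types can be coupled so that both assumptions hold a.s. The parameters are $w_1=0$, $c=1$ in case {\rm(a)}, and are as stated in case {\rm(b)}.
\end{lemma}

\begin{proof}
Put $\alpha=1$ in case (a). By Karamata's theory \cite{BGT87}, $\chi(y)=\E[1\wedge(V/y)]$ is regularly varying of index $-\alpha$. Choose $a_N$ with $N\chi(a_N)=1$. For $L\ge1$ we have $\P(\theta_N>La_N)\le N\chi(La_N)\to L^{-\alpha}$. On $\{\theta_N\le La_N\}$,
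\[
\kappa_N(h)\ge\frac{\Sigma(h)}{2L},\qquad\Sigma(h)=\sum_{i\in[N]}1\wedge\frac{V_i}{ha_N}.
\]
The variance of $\Sigma(h)$ is at most its mean $N\chi(ha_N)$. This mean is at least $c_0h^{-\alpha/2}$ for $1/N\le h\le1$, with $c_0>0$: use Potter's bound when $ha_N\ge y_0$, and $N\chi(ha_N)\ge N\chi(y_0)$ otherwise. Hence
\[
\P\big(\Sigma(h)<\tfrac12c_0h^{-\alpha/2}\big)\le4h^{\alpha/2}/c_0 .
\]
Sum this over small dyadic $h$, and recall that $\kappa_N$ is decreasing with $\kappa_N(1)\ge\frac12$. We find that the reciprocal of $\inf_{1/N\le h\le1}h^{\alpha/2}\kappa_N(h)$ is tight. Since $a_N\le N^{2/\alpha}$ eventually, the fraction in Assumption~\ref{assB} tends to $0$ in probability for $\beta\ge2+2/\alpha$.

The sequence $w^N$ converges in law by (I) and (II). Given the rates, the variance of $\sum_{i>K}w^N_if(\eta^N_i(0))$ is at most $\|f\|_\infty^2/K$. So $(w^N,(\eta^N_k(0))_k,\sum_iw^N_i\delta_{\eta^N_i(0)})$ converges in law to $(w,x,c\sigma+\sum_kw_k\delta_{x_k})$. Skorohod's representation theorem completes the proof.
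\end{proof}

\section{Proof of the main theorems}

Section~\ref{sec:key} contains a key lemma, which controls the contraction of the dynamics uniformly in the rates. Theorem~\ref{thm:cdi} is proved in Section~\ref{sec:fam}, Theorem~\ref{thm:class} in Sections~\ref{sec:red}--\ref{sec:tight}, and Theorem~\ref{thm:iff} in Section~\ref{sec:nec}. Section~\ref{sec:iid} returns to i.i.d.\ rates. In Sections~\ref{sec:key}, \ref{sec:fam} and~\ref{sec:nec} we mostly suppress the index $N$.

\subsection{Definitions and a key lemma}\label{sec:key}

For a row vector $v\in\R^N$, let $|v|$ be its Euclidean norm and put $\cQ(v)=\sum_iv_i^2/w_i$. Fix $f\in C(\T,[0,1])$, and write $\xi_i=f(\eta_i)$, $p=Z^N(f)$ and $\bar p=p-\bE p$. For $\varrho\ge2$, $\|\cdot\|_\varrho$ is the norm of $L^\varrho(\bP)$, and $C_\varrho$ depends only on $\varrho$. The identity \eqref{energy} below plays the role of the Lyapunov function in \cite{AHR24}. We apply it to test vectors rather than to configurations, so that individuals need not be grouped by their rates.

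\begin{lemma}\label{lem:key}
\mbox{}
\begin{itemize}
\item[\rm(1)] $t\mapsto\cQ(vP_t)$ is non-increasing. If $\sum_iv_i=0$, then $\cQ(vP_t)\le|v|^2/(2t)$.
\item[\rm(2)] $g$ is non-increasing, $\cQ(q_t)=g(2t)\le U(t)/t$, and
\[
\frac1t\int_0^\infty\e^{-u/t}q_u(i)\,\d u=\frac{w_i}{(t+w_i)\,\kappa(t)},\qquad\frac1{2\kappa(t)}\le U(t)\le\frac\e{\kappa(t)} .
\]
\item[\rm(3)] If $\sum_iv_i=0$, then
\[
\|v\cdot\xi(t)-\bE[v\cdot\xi(t)]\|_\varrho\le C_\varrho|v|,\qquad|\bE[v\cdot\xi(t)]|\le|v|\sqrt{H/(2t)}.
\]
\item[\rm(4)] For $t\ge0$ and $h>0$,
\[
\|\bar p(t+h)-\bar p(t)\|_\varrho\le\frac{C_\varrho}{\sqrt{\kappa(h)}},\qquad|\bE p(t+h)-\bE p(t)|\le\sqrt{\frac{2H}{t\,\kappa(h)}}.
\]
\item[\rm(5)] If $\T=\{0,1\}$ and $\xi=\eta$, then
\[
\bE\big[(p(t+h)-p(t))^2\big]\ge\Big(\frac1{4\kappa(h)}-\frac1{2N}\Big)\inf_{u\in[t,t+h]}\bE[p(u)(1-p(u))].
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) By reversibility, $v_t=vP_t$ satisfies $v_t/w=P_t(v/w)$. Since $P_t$ is a contraction on $\ell^2(w)$, $\cQ(v_t)$ is non-increasing. The forward equation reads $\partial_tv_t(i)=-v_t(i)/w_i+N^{-1}\sum_jv_t(j)/w_j$. If $\sum_iv_i=0$, then $\sum_iv_t(i)=0$, and therefore
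\begin{equation}\label{energy}
\partial_t|v_t|^2=-2\cQ(v_t),\qquad\int_0^\infty\cQ(v_t)\,\d t\le\tfrac12|v|^2 .
\end{equation}
The bound follows by monotonicity.

\medskip\noindent
(2) With $\psi=q_0/w$ we have $g(2t)=\langle\psi,P_{2t}\psi\rangle_{\ell^2(w)}=\cQ(q_t)$. So $g$ is non-increasing, and $g(t)\le U(t)/t$. By \eqref{last}, the integral in (2), including its prefactor, equals $\frac{w_i}{t+w_i}\int\e^{-u/t}U(\d u)$. Summing over $i$ gives $\int\e^{-u/t}U(\d u)=1/\kappa(t)$. The last integral is at least $\e^{-1}U(t)$ and at most $U(t)+\e^{-1}t\,g(t)\le2U(t)$.

\medskip\noindent
(3) For any $v$, \eqref{mean} shows that $M_u=v_{t-u}\cdot\xi(u)$, $u\in[0,t]$, is a martingale from $\bE[v\cdot\xi(t)]$ to $v\cdot\xi(t)$. Its jumps are bounded by $\sup_{u\le t}\max_i|v_u(i)|$, and
\begin{equation}\label{qv}
\langle M\rangle_t=\int_0^t\sum_i\frac{v_{t-u}(i)^2}{w_i}\,\frac1N\sum_j(\xi_j(u)-\xi_i(u))^2\,\d u\le\int_0^t\cQ(v_u)\,\d u .
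\end{equation}
We use the Burkholder-Rosenthal inequality
\[
\|M_t-M_0\|_\varrho\le C_\varrho\big(\|\langle M\rangle_t^{1/2}\|_\varrho+\|\textstyle\sup_u|M_u-M_{u-}|\,\|_\varrho\big).
\]
If $\sum_iv_i=0$, then both terms on the right are at most $|v|$ by \eqref{energy}. The bound on the mean follows from (1) and $\sum_i|v_t(i)|\le(H\cQ(v_t))^{1/2}$.

\medskip\noindent
(4) Write $p(t+h)-p(t)=[p(t+h)-q_h\cdot\xi(t)]+(q_h-q_0)\cdot\xi(t)$. The first term is the increment of the martingale above with $v=q_0$, run from time $t$ for a time $h$. Its bracket is at most $\int_0^hg(2u)\,\d u\le U(h)$. By \eqref{last} its jumps are at most $1\wedge U(h)\le U(h)^{1/2}$. To the second term we apply (3), noting that $|q_h-q_0|^2=|q_h|^2-1/N\le U(h)$. Now use $U(h)\le\e/\kappa(h)$.

\medskip\noindent
(5) The two terms in the proof of (4) are orthogonal. In \eqref{qv} the average over $j$ is $p(u)$ or $1-p(u)$, and so is at least $p(u)(1-p(u))$. Finally, $\int_0^hg(2u)\,\d u\ge\frac12(U(h)-1/N)$.
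\end{proof}

\subsection{The number of families}\label{sec:fam}

\begin{proof}[Proof of Theorem~\ref{thm:cdi}]
Fix $t$ and put $\kappa=\kappa(t)$. Let $A_u$ be the set of sites occupied by the coalescing lineages at backward time $u$. If $A_0=[N]$, then $A_t$ has the law of $A^N(t)$. The generator $\mathcal L$ replaces $A$ by $(A\setminus\{i\})\cup\{j\}$ at rate $1/(Nw_i)$, for $i\in A$ and $j\in[N]$. Consider
\[
\Phi(A)=\sum_{i\in A}\frac{tw_i}{t+w_i}+t\kappa\sum_{l=1}^{|A|-1}\frac1l .
\]
Let $|A|\ge2$. When the lineage at $i$ jumps, the first sum loses $tw_i/(t+w_i)$, and on average it gains at most $t\kappa/N$. With probability $(|A|-1)/N$ the lineage merges, and then the second term loses $t\kappa/(|A|-1)$. The last two contributions cancel, so
\[
\mathcal L\Phi(A)\le-\sum_{i\in A}\frac t{t+w_i}\le-(|A|-\kappa).
\]
Let $m\ge2\kappa$ be an integer. While $|A|$ descends from at most $2m$ to $m$, we have $\mathcal L\Phi\le-m/2$, and $\Phi$ drops by at most $2t\kappa$ in total. By Dynkin's formula the descent takes a mean time of at most $4t\kappa/m$. Summing over $m,2m,4m,\dots$, we see that the mean time to reach $m$ lineages from any initial set is at most $8t\kappa/m$. Markov's inequality, applied on each half of $[0,t]$, gives
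\[
\bP(|A_t|>m)\le1\wedge(16\kappa/m)^2 .
\]
This is trivially true for $m<2\kappa$ as well. Summing over $m\ge1$ gives the upper bound.

Two independent uniform individuals at time $t$ have the same ancestor with probability at least $\bE[1/|A_t|]\ge1/\bE|A_t|$. Each arrival of one lineage lands on the other with probability $1/N$, so this probability is at most $2U(t)\le2\e/\kappa$. This gives the lower bound.

Finally, $Z^N(t)$ has at most $|A^N(t)|$ atoms, and the size of the support is lower semicontinuous. Under Assumption~\ref{assA}, $\kappa_N(t)$ is bounded in $N$. So the last claim follows from Theorem~\ref{thm:class}(b), whose proof does not use it.
\end{proof}

\subsection{Reductions}\label{sec:red}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(a)}]
The ratio $\kappa_N(t)/\kappa_N(1)$ lies between $1$ and $1/t$. The first claim therefore follows from the upper bound in Theorem~\ref{thm:cdi}, and the second from Lemma~\ref{lem:key}(4) started at time $0$.

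If $\kappa_N(1)$ is bounded, then there is a $K_0$ such that $w^N_{K_0}\le1$ and $\sum_{i>K_0}w^N_i$ is bounded. Pass to a subsequence along which all $w^N_k$, all $\eta^N_k(0)$ and the measures $\sum_{i>K_0}w^N_i\delta_{\eta^N_i(0)}$ converge. The limit of these measures dominates $\sum_{k>K_0}w_k\delta_{x_k}$, and we let $c\sigma$ be the difference. If $w_1=0$, then $c=\lim_NH_N\ge\liminf_N\kappa_N(1)>0$.
\end{proof}

In parts (b) and (c) we may assume that $w_1<\infty$. Indeed, suppose that $w_k=\infty$ exactly for $k\le z$, and replace $w^N_1,\dots,w^N_z$ by a large constant $L$. This preserves both assumptions. For large $N$, the original and the modified model can be coupled to agree on $[0,T]$ with probability at least $1-zT/L$. The limiting lineages agree up to time $T$ unless, for some $a$, the first point of $\bigcup_{k\le z}\cN^a_k$ has a mark of at most $T/L$. The finite case is similar. Letting $L\to\infty$, we transfer both the convergence of moments and asymptotic equicontinuity to the original model.

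So let $w_1<\infty$. Assumption~\ref{assA} and the bound $w^N_i\le H_N/i$ give
\begin{equation}\label{l2}
H_N\to H=c+\sum_kw_k\in(0,\infty),\qquad\sum_i(w^N_i-w_i)^2\to0,\qquad\kappa_N(t)\to\frac ct+\sum_k\frac{w_k}{t+w_k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(b)} in the finite case]
A lineage started at a uniform site enters $[K]$ after a mean time $K^{-1}\sum_{i>K}w^N_i$, which tends to $0$. Lineages leave the sites of $[K]$ at a bounded rate. Hence, with probability tending to $1$, every excursion outside $[K]$ ends before another lineage leaves $[K]$, before the next birth time, and before $T$. A single excursion ends at a uniform site of $[K]$, just like a jump in the model with $K$ individuals.

It remains to consider $m$ lineages that are born simultaneously at uniform sites. With probability tending to $1$ these sites are distinct and outside $[K]$. Prescribe for each lineage the site at which it enters $[K]$, with site $k$ prescribed $m_k$ times. We claim that this outcome has probability
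\[
\frac{\prod_km_k!}{K(K+1)\cdots(K+m-1)}=\bE\prod_k\Lambda_k^{m_k}.
\]
Consider the first jump into $[K]$ or onto another of the $m$ lineages. Whichever lineage jumps, its $K+m-1$ targets are equally likely. If site $k$ is prescribed for it, then exactly $m_k$ targets are compatible with the prescription, and each leaves the same problem with $m_k$ lowered by one. The claim follows by induction on $m$. Since $\eta^N_k(0)\to x_k$ for $k\in[K]$, the moments \eqref{dualN} converge to those of the finite case.
\end{proof}

\subsection{Convergence of the genealogy}

We turn to the regular case, and fix a sample.

\begin{lemma}\label{lem:gen}
For every $J\in\N$, the blocks at time $T$, together with their truncated positions $X^B_N\wedge(J+1)$, converge in law to the blocks and truncated positions $X^B\wedge(J+1)$ of Section~\ref{sec:limit}. Moreover,
\begin{equation}\label{nomerge}
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\bP\big(\text{a merger occurs in }[T-\eps,T]\big)=0 .
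\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Coupling.} Fix $K\ge J$ that is at least as large as every finite $y_a$. For $N\ge K$, we build the finite system from the Poisson processes of Section~\ref{sec:limit}. At its birth, and whenever one of its holding times ends, lineage $a$ reads its unread points in increasing order. Reading takes no time, and simultaneous births are handled in the order of the labels. The rules are as follows.
\begin{itemize}
\item A point $\ell\in\cN^a_i$ with $i\le N$ is \emph{skipped} if $i>K$ and $i$ is occupied by another active lineage. Otherwise it is \emph{accepted}: $a$ stops reading and stays at $i$ for a time $w^N_i\zeta_\ell$.
\item Suppose that $b$ is at site $j$ when $a$ reads $\ell$. Then $\ell$ is an \emph{$N$-hit} of $a$ on $b$ if either $j\le K$ and $\ell\in\cN^a_j$, or $j>K$ and $\ell\in\Pi^{ab}$.
\item At an $N$-hit of an active $a$ on an active $b$, the block of $a$ joins that of $b$, and $a$ becomes inactive. Inactive lineages keep moving according to the first rule.
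\end{itemize}
Active lineages occupy distinct sites. So when an active lineage reads, each of the $N$ sites is represented by exactly one rate-one Poisson process, and the first point among these decides where its block goes. The blocks therefore evolve as the coalescing lineages of Section~\ref{sec:proc}, for every $K$.

Let $X^a_N(u)$ be the position of $a$ at time $u$. Let $\Gamma^a_N(\ell)$ be $s_a$ plus the sum of the holding times of the accepted points up to $\ell$, so that $\ell$ is read at time $\Gamma^a_N(\ell-)$. The state of the system at that moment is determined by the points of $a$ in $[0,\ell)$ and by the Poisson processes of the other lineages. Hence, as functions of $\ell>0$, the skipped points have intensity at most $n$, and the $N$-hits of $a$ on $b$ have intensity $1$ once $b$ is born.

Below, ``w.h.p.'' means with probability tending to $1$ as $N\to\infty$ followed by $K\to\infty$.

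\medskip\noindent
\emph{Step 2: Clocks.} Fix $\ell_1$ and put $\Delta=\max_a\sup_{\ell\le\ell_1}|\Gamma^a_N(\ell)-\Gamma^a(\ell)|$. Let $G^a_i(\ell)$ be the sum of the marks of $\cN^a_i$ in $(0,\ell]$. Apart from the skipped points and the point at $0$, the difference of the clocks is
\[
\sum_i(w^N_i-w_i)\,(G^a_i(\ell)-\ell)+(H_N-H)\,\ell .
\]
The sum is a martingale in $\ell$ with variance $2\ell\sum_i(w^N_i-w_i)^2$. By \eqref{l2} and Doob's inequality, only the skipped points matter in the limit, and
\[
\limsup_{N\to\infty}\bE\Delta\le n^2\ell_1w_{K+1}.
\]
As $w$ is summable and non-increasing, $Kw_{K+1}\to0$. Choose $\eps_K>0$ with $K\eps_K\to0$ and $w_{K+1}/\eps_K\to0$. Then $2\Delta<\eps_K$ w.h.p.

For $k\le K$, let $\partial^b_k$ consist of $s_b$ and the times $\Gamma^b(\ell-),\Gamma^b(\ell)$ of the points $\ell\le\ell_1$ of $\cN^b_1,\dots,\cN^b_k$. These points are never skipped. Consequently, for $s_b<u<\Gamma^b(\ell_1)-2\Delta$,
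\begin{equation}\label{pos}
\mathrm{dist}(u,\partial^b_k)>2\Delta,\ \ |u'-u|\le\Delta\quad\Longrightarrow\quad X^b_N(u')\wedge(k+1)=X^b(u)\wedge(k+1).
\end{equation}

\medskip\noindent
\emph{Step 3: Every hit is an $N$-hit.} Fix $\ell_0$, and consider the finitely many hits $\ell\le\ell_0$ of $a$ on $b$, with times $u=\Gamma^a(\ell-)$. Since $\ell_1$ can be taken arbitrarily large, we may argue on the event $\Gamma^b(\ell_1)>\Gamma^a(\ell_0)+1$.

Consider a hit $\ell>0$ of the first kind in \eqref{hit}. By \eqref{noatom} and independence, $u\notin\partial^b_k$ a.s. So \eqref{pos} shows that $\ell$ is an $N$-hit w.h.p. In the same way, if $s_b<s_a$, then a point at $\ell=0$ is w.h.p.\ a hit in both systems or in neither. If $s_b\ge s_a$, then it is a hit in neither, by our conventions on samples.

Next consider hits of the second kind. If $c=0$, then $\{u\colon X^b(u)=\infty\}$ is Lebesgue-null, and $\Gamma^a(\ell)$ has a density for each $\ell>0$ because $I$ is infinite. So there are a.s.\ no such hits. If $c>0$, then $\Gamma^a$ grows at rate at least $c$. The expected number of $\ell\in\Pi^{ab}$ with $\mathrm{dist}(\Gamma^a(\ell),\partial^b_K)\le\eps_K$ is therefore at most $2\eps_K(2K\ell_1+3)/c$, which tends to $0$. By \eqref{pos} with $k=K$, all hits of the second kind are $N$-hits w.h.p.

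\medskip\noindent
\emph{Step 4: There are no other $N$-hits.} By Step~1, the expected number of $N$-hits of $a$ on $b$ in $(0,\ell_0]$ is at most $\int_0^{\ell_0}\bP(\Gamma^a_N(\ell-)\ge s_b)\,\d\ell$. By Step~2 and the strict monotonicity of $\Gamma^a$, this converges to $\int_0^{\ell_0}\bP(\Gamma^a(\ell-)\ge s_b)\,\d\ell$, which is the expected number of hits. By Step~3 and dominated convergence, the expected number of hits that are not $N$-hits tends to $0$. Hence so does the expected number of $N$-hits that are not hits.

Thus w.h.p.\ the two systems have the same hits in $[0,\ell_0]$, at times that differ by at most $\Delta$. By \eqref{noatom}, w.h.p.\ these hits occur in the same order and on the same side of $T$. Also, $T\notin\partial^b_J$ a.s., so \eqref{pos} applies at $u=T$ with $k=J$. For large $\ell_0$, all $\Gamma^a(\ell_0)$ exceed $T+1$ with probability close to $1$. This proves the first claim. Since a.s.\ no hit occurs at time $T$, it also proves \eqref{nomerge}.
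\end{proof}

\subsection{The initial types}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(b)} in the regular case]
For $B\subset[n]$, put $F^N_B(i)=F_B(\eta^N_i(0))$. Put $\hat F_B(i)=F_B(x_i)$ for $i\in I\cap[J]$, and $\hat F_B(i)=\sigma(F_B)$ for all other $i$. By Lemma~\ref{lem:gen}, $\bE\prod_B\hat F_B(X^B_N)$ converges to the right-hand side of \eqref{dual} as $N\to\infty$ followed by $J\to\infty$. We must show that in this limit $F^N_B$ can be replaced by $\hat F_B$ in \eqref{dualN}.

Fix $\eps<\min_at_a$ and condition on the lineages at time $T-\eps$. They move independently until two of them meet. So the error of the replacement is at most
\begin{equation}\label{err}
2\,\bP\big(\text{a merger occurs in }[T-\eps,T]\big)+\sum_{a\in[n]}\sum_{B\subset[n]}\sum_i\rho_a(i)\,|P_\eps(F^N_B-\hat F_B)(i)|,
\end{equation}
where $\rho_a$ is the law of the ancestor of $a$ at time $T-\eps$. This law is $q_{t_a-\eps}$ or $\delta_{y_a}P_{t_a-\eps}$. In both cases $\cQ(\rho_a)$ is bounded in $N$, by Lemma~\ref{lem:key}(1,2) and \eqref{l2}.

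Write $G=F^N_B-\hat F_B$, $\bar G=H_N^{-1}\sum_iw^N_iG(i)$ and $v_i=w^N_i(G(i)-\bar G)$. By reversibility, $(vP_\eps)_i=w^N_i(P_\eps G(i)-\bar G)$. The Cauchy-Schwarz inequality and Lemma~\ref{lem:key}(1) give
\[
\Big(\sum_i\rho_a(i)|P_\eps G(i)|\Big)^2\le\cQ(\rho_a)\sum_iw^N_i(P_\eps G(i))^2\le\cQ(\rho_a)\Big(H_N\bar G^2+\frac{|v|^2}{2\eps}\Big).
\]
For $i\le J$ we have $w^N_iG(i)\to0$ by Assumption~\ref{assA}(1). Hence $\bar G\to0$ as $N\to\infty$ followed by $J\to\infty$, by Assumption~\ref{assA}(2). Since $\sum_{i>J}(w^N_i)^2\le w^N_{J+1}H_N$, also $|v|\to0$. So the second term in \eqref{err} vanishes in the limit. Now let $\eps\downarrow0$ and use \eqref{nomerge}.
\end{proof}

\subsection{Tightness}\label{sec:tight}

\begin{lemma}\label{lem:tight}
Suppose that Assumption~\ref{assB} holds, fix $T<\infty$, and use the notation of Section~\ref{sec:key}.
\begin{itemize}
\item[\rm(1)] The processes $\bar p^N$ are tight in the Skorohod space over $[0,T]$, with continuous limit points.
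\item[\rm(2)] Let $v=v^N$ satisfy $\sum_iv_i=0$ and $\max_i|v_i|\le C/N$. Then $\sup_{t\le T}|v\cdot\xi(t)-\bE[v\cdot\xi(t)]|\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:key}(4), $\|\bar p^N(t+h)-\bar p^N(t)\|_\varrho\le C'_\varrho\,(h\vee N^{-1})^{\gamma/2}$ for $h\le1$ and large $N$. Take $\varrho>2(\beta+1)/\gamma$. By Kolmogorov's criterion, the linear interpolations of $\bar p^N$ along the grid of mesh $1/N$ are tight in $C([0,T])$.

Now consider the finer grid of mesh $N^{-\beta-1}$. A union bound shows that the maximal difference between $\bar p^N$ and its interpolation on this grid tends to $0$ in probability. By Lemma~\ref{lem:key}(3) and $|v|\le CN^{-1/2}$, the same holds for the maximum on this grid of the process in (2).

In a cell of the finer grid, the number of resamplings by individuals with $w^N_i\ge N^{-\beta}$ is dominated by a Poisson variable with mean $1$. With probability tending to $1$, it is at most $\sqrt N$ in every cell. There are only $o(N)$ other individuals. Hence $p^N$, $v\cdot\xi$ and their means oscillate by $o(1)$ within a cell, uniformly over the cells.
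\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}{\rm(c)}]
By Lemma~\ref{lem:key}(4), \eqref{l2} and Assumption~\ref{assB}, the means $\bE p^N$ are asymptotically equicontinuous on $[\eps,T]$. By Lemma~\ref{lem:tight}(1), $Z^N(f)$ is therefore tight on $[\eps,T]$ with continuous limit points, for every $f\in C(\T,[0,1])$. As $\T$ is compact, the same holds for $Z^N$. Part (b) identifies the limit.
\end{proof}

\subsection{Necessity}\label{sec:nec}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
The three conditions give Assumption~\ref{assA} with $w_1=0$, $c=1/D$ and $\sigma(\{1\})=s$. So they are sufficient by Theorem~\ref{thm:class}(b).

Conversely, suppose that the finite-dimensional distributions converge. Since $S(1)$ is not deterministic, $\kappa(1)$ is bounded in $N$ by Theorem~\ref{thm:class}(a). Put
\[
d_i(t)=\bE[\eta_i(t)+p(t)-2\eta_i(t)p(t)],\qquad\pi_i=\frac{w_i}{(1+w_i)\kappa(1)}.
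\]
By \eqref{mean} and Lemma~\ref{lem:key}(2), for $t>0$,
\begin{equation}\label{disc}
\sum_i\pi_id_i(t)=\int_0^\infty\e^{-u}\,\bE[p(t+u)+p(t)-2p(t+u)p(t)]\,\d u\ \to\ 2s(1-s)\,\e^{-2Dt}.
\end{equation}
Suppose that $w_1\to\infty$ along a subsequence. Then $\pi_1$ is bounded away from $0$. Moreover, individual $1$ keeps its initial type with probability tending to $1$, so $\liminf d_1(t)\ge s\wedge(1-s)$. This contradicts \eqref{disc} for large $t$. Hence $w_1$ is bounded, and so is $H\le(1+w_1)\kappa(1)$.

Consider the martingale $m(t)=H^{-1}\sum_iw_i\eta_i(t)$, and put
\[
d(t)=H^{-1}\sum_iw_id_i(t)=\bE[m(t)+p(t)-2m(t)p(t)].
\]
We have $\bE|m(t)-p(t)|\le d(t)$ and $w_i/H\le(1+w_1)\pi_i$. So \eqref{disc} gives
\begin{equation}\label{late}
\limsup_{N\to\infty}\bE|m(t)-p(t)|\le C\e^{-2Dt}.
\end{equation}
For $0<u<t$ we have $m(0)=\bE m(t)$ and $\bE[m(u)p(u)]=\bE[m(t)p(u)]$. Let $N\to\infty$ and then $t\to\infty$. By \eqref{late},
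\[
m(0)\to s,\qquad\bE[m(u)p(u)]\to\bE[S(u)^2],\qquad d(u)\to2s(1-s)\,\e^{-2Du}.
\]
Computing the bracket of $m$, we get $\bE[m(t)^2]=m(0)^2+H^{-1}\int_0^td(u)\,\d u$. Any limit point $H_*$ of $H$ is therefore positive, and along the corresponding subsequence
\[
\bE[m(t)^2]\to s^2+\frac{s(1-s)(1-\e^{-2Dt})}{DH_*}.
\]
On the other hand, $\bE[S(t)^2]=s^2+s(1-s)(1-\e^{-2Dt})$. Letting $t\to\infty$ and using \eqref{late}, we find that $DH_*=1$. Thus $H\to1/D$, and it follows that $\bE[(m(t)-p(t))^2]\to0$ for every $t>0$. In particular,
\[
\lim_{N\to\infty}\bE[(m(t)-m(0))^4]=\bE[(S(t)-s)^4]=O(t^2),\qquad t\downarrow0 .
\]
Finally, suppose that $w_1\to w_*>0$ along a subsequence. By the inequalities of Doob and Burkholder-Davis-Gundy, there is a universal $c_0>0$ with
\[
\bE[(m(t)-m(0))^4]\ge c_0\,(w_1/H)^4\,\bP(\eta_1(t)\ne\eta_1(0)).
\]
Since $\bE p(u)\to s$ for all $u>0$, the last probability is asymptotically at least $(1-\e^{-t/w_*})(s\wedge(1-s))$. This is of order $t$, a contradiction.
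\end{proof}

\subsection{Independent rates}\label{sec:iid}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
(a) By Lemma~\ref{lem:ex1} and Theorem~\ref{thm:class}, $p^N$ converges in law to $S$ on $[\eps,\infty)$. For a bounded Borel function $\phi$ on $\R_+$,
\[
Y^N(t)(\phi)-\cE^N(\phi)\,p^N(t)=v\cdot\eta^N(t),\qquad v_i=\frac{\phi(r^N_i)-\cE^N(\phi)}N .
\]
By Lemma~\ref{lem:tight}(2) and Lemma~\ref{lem:key}(3), this tends to $0$ in probability, uniformly on $[\eps,T]$. Letting $\phi$ run through a countable convergence-determining class proves the claim for $\eps>0$. If $\P$ is purely atomic, then the indicators of its atoms give the claim in total variation.

Convergence on $[0,\infty)$ forces $\nu=S(0)\P$. Conversely, let $\nu=s\P$. Lemma~\ref{lem:tight} is valid up to time $0$, so it suffices to show that $\bE Y^N(t)(\phi)\to s\P(\phi)$ uniformly in $t\ge0$, for bounded continuous $\phi$. Put
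\[
z_\phi(u)=\int\phi(r)\,\e^{-ru}\,(Y^N(0)-s\cE^N)(\d r).
\]
The integrands, indexed by $u\ge0$, are uniformly bounded and equicontinuous on $\R_+$, so $\sup_u|z_\phi(u)|\to0$. Moreover, $|z_1(u)|\le\int\e^{-ru}\cE^N(\d r)$, and this bound converges in $L^1(\d u)$. Hence $\int_0^\infty|z_1(u)|\,\d u\to0$. By \eqref{last},
\[
|\bE p^N(t)-s|=\Big|N\int_{[0,t]}z_1(N(t-u))\,U(\d u)\Big|\le NU(1/N)\Big(\sup_u|z_1(u)|+\int_0^\infty|z_1(u)|\,\d u\Big),
\]
where we split the integral at $1/N$ and use that $g(u)\le NU(1/N)$ for $u\ge1/N$. The factor $NU(1/N)\le\e N/\kappa_N(1/N)$ is bounded, by the proof of Lemma~\ref{lem:ex1}. So $\bE p^N(t)\to s$ uniformly in $t$. Conditioning on the last resampling of each individual, we get
\[
|\bE Y^N(t)(\phi)-s\,\cE^N(\phi)|\le|z_\phi(Nt)|+\|\phi\|_\infty\sup_{u\ge0}|\bE p^N(u)-s|,
\]
which tends to $0$ uniformly in $t$.

\medskip\noindent
(b) By Theorem~\ref{thm:iff}, a Fisher-Wright limit requires that $w^N_1/H_N=\max_{i\le N}V_i/\sum_{i\le N}V_i\to0$. This event depends on $R$ only. By (I) and the Hewitt-Savage zero-one law, it has probability zero.
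\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:heavy}]
The convergence follows from Lemma~\ref{lem:ex2} and Theorem~\ref{thm:class}. In case (b), $w_k\asymp k^{-1/\alpha}$ a.s., so the limit of $\kappa_N(h)$ in \eqref{l2} is of order $h^{-\alpha}$ as $h\downarrow0$. By Theorem~\ref{thm:class}(c), $\bE[p^N(1-p^N)]$ converges locally uniformly on $(0,\infty)$ to the continuous function $\bE[p(1-p)]$. Letting $N\to\infty$ in Lemma~\ref{lem:key}(4,5) gives the two-sided bound on the increments.
\end{proof}

\end{document}
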